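\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\begin{document}

\begin{center}
{\Large \bf Characteristic foliations on the higher discriminants of a holomorphic Lagrangian fibration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
Hwang and Oguiso described the characteristic foliation and the general singular fibers over the discriminant hypersurface of a holomorphic Lagrangian fibration whose fibers are of Fujiki's class $\mathcal C$. We remove the class $\mathcal C$ hypothesis and extend the theory to every codimension. Over a general point of a codimension $d$ component of the $d$-th discriminant, the closures of the characteristic leaves are compact $d$-dimensional varieties. Each normalized component of the fiber is a bundle over a torus, and the characteristic cycles are modeled on free abelian coverings of a fiber of a $2d$-dimensional integrable system. When the total space is K\"ahler, these two structure theorems hold for every fiber. Examples containing Hopf surfaces show that class $\mathcal C$, which turns out to be automatic in codimension one, can fail in codimension two.
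\end{abstract}

\bigskip
Key words: holomorphic Lagrangian fibration, characteristic foliation, higher discriminant

\medskip
2020MSC: 14D06, 14J42, 32M05, 32M25.

\section{Introduction}

Let $(M,\omega)$ be a connected holomorphic symplectic manifold of dimension $2n$. It need not be compact or K\"ahler. A reduced analytic subset $Y\subset M$ of pure codimension $d$ is {\it coisotropic} if the kernel of $\omega|_{Y_{\rm reg}}$ has rank $d$. This kernel is then the {\it characteristic foliation} of $Y$. We call a leaf {\it compactifiable} if its closure in $M$ is a compact analytic set of dimension $d$. For $d=1$ these are the algebraic leaves of [HO1].

As in [HO1], a {\it Lagrangian fibration} is a proper holomorphic map $f:M\to B$ with connected fibers onto an $n$-dimensional complex manifold, such that every reduced fiber $F_b=f^{-1}(b)_{\rm red}$ is Lagrangian of pure dimension $n$. For any irreducible subvariety $Z\subset B$, the {\it vertical subvariety} $Y=f^{-1}(Z)_{\rm red}$ is coisotropic. This leads to the following version of [HO1, Question 1.1].

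\medskip
{\bf Question 1.1} {\it Which vertical subvarieties have compactifiable characteristic leaves?}

\medskip
Some condition is needed, because a leaf lying in a smooth fiber is a translate of a Lie subgroup which need not be closed. Put
$$\delta(b)=\max_{x\in F_b}\,(n-{\rm rank}\,df_x),\qquad \Delta_d=\{b\in B\ ;\ \delta(b)\ge d\}.$$
The $d$-th discriminant $\Delta_d$ is analytic of codimension at least $d$. An irreducible component $Z$ of $\Delta_d$ of codimension exactly $d$ will be called a {\it critical subvariety}, and $f^{-1}(Z)_{\rm red}$ a {\it discriminantal subvariety}. The main theorem of Hwang and Oguiso [HO1, Theorem 1.2] settles the case of discriminantal hypersurfaces, provided that the fibers of $f$ are of class $\mathcal C$, that is, bimeromorphic to compact K\"ahler manifolds. Our first result has neither restriction. Throughout, a {\it general} point of $Z$ is a point outside a nowhere dense closed analytic subset.

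\medskip
{\bf Theorem 1.2} {\it Let $f:M\to B$ be any Lagrangian fibration and let $Z$ be a critical subvariety of any codimension $d$. Then every characteristic leaf of $f^{-1}(Z)_{\rm red}$ over a general point of $Z$ is compactifiable. If $d=1$, the closures of these leaves are rational curves or smooth elliptic curves.}

\medskip
When $f$ is projective, the closures are projective varieties. For an arbitrary $Z$, Proposition 3.4 gives a necessary and sufficient condition for compactifiability over a general point.

The next two theorems concern the fibers. Recall that Hamiltonian flows define an action of the vector group $T_b^*B$ on $F_b$.

\medskip
{\bf Theorem 1.3} {\it Let $f:M\to B$ be a Lagrangian fibration, let $b\in B$ and put $d=\delta(b)$. Assume one of the following.

(a) $b$ is a general point of a critical subvariety $Z$. In this case $d={\rm codim}\,Z$.

(b) $b$ is arbitrary, and $F_b$ has a K\"ahler neighborhood in $M$.

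\noindent Then the orbits of smallest dimension in $F_b$ are complex tori of dimension $n-d$. For every irreducible component $X$ of $F_b$, the normalization $\hat X$ is a holomorphic fiber bundle
$$\alpha:\hat X\cong(\C^{n-d}\times L)/\Pi_X\longrightarrow \C^{n-d}/\Pi_X$$
over a torus isogenous to these orbits. Here $L$ is an irreducible normal compact variety of dimension $d$, on which the lattice $\Pi_X$ acts. In case (a), the images in $X$ of the fibers of $\alpha$ are the closures of the characteristic leaves.}

\medskip
The image in $F_b$ of a fiber of one of the maps $\alpha$ is a {\it characteristic subvariety}. Following [HO1], declare two points equivalent if a finite connected chain of characteristic subvarieties joins them. An equivalence class can have infinitely many components and can be dense in $F_b$. However, it lifts to a closed analytic subset of a covering of $F_b$ (Proposition 4.1), and we give it that complex structure. We assign to each of its components the multiplicity of the component of $f^{-1}(b)$ from which it comes. The result is a {\it characteristic cycle}.

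\medskip
{\bf Theorem 1.4} {\it In the situation of Theorem 1.3, $T_b^*B$ permutes the characteristic cycles of $F_b$ transitively. Moreover, there are a holomorphic symplectic manifold $\Sigma$ of dimension $2d$ and a proper holomorphic map $g:\Sigma\to D$ onto a $d$-dimensional polydisc, with Lagrangian fibers, such that the following hold.

(1) The fiber $\Sigma_0=g^{-1}(0)_{\rm red}$ is connected and contains a point where $dg=0$.

(2) There is a connected unramified Galois covering $\tilde\Sigma_0\to\Sigma_0$ with group $\Z^k$, $k\ge0$, such that every characteristic cycle admits a holomorphic homeomorphism onto $\tilde\Sigma_0$. It matches the multiplicities of the cycle with those of $g^{-1}(0)$.}

\medskip
The other fibers of $g$ may be disconnected. Conversely, when they are connected, every such $\tilde\Sigma_0$ occurs in every dimension $2n>2d$ (Proposition 4.3). For $d=1$ the manifold $\Sigma$ is an elliptic surface, which explains why Kodaira's list appears in [HO1]. It also gives the following.

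\medskip
{\bf Corollary 1.5} {\it For any Lagrangian fibration there is a closed analytic subset of $B$ of codimension at least $2$, outside of which the normalization of every $F_b$ is a K\"ahler manifold. Hence Theorems 1.3 and 1.4 of [HO1], and the results of [HO2] on general singular fibers, do not need the class $\mathcal C$ hypothesis.}

\medskip
Our last theorem shows that the word ``general'' in Theorems 1.2 and 1.3 (a) cannot be deleted, and that the codimension in Corollary 1.5 is optimal. It also shows that Theorem 1.2 covers leaves which are far from algebraic.

\medskip
{\bf Theorem 1.6} {\it (1) There is a Lagrangian fibration over a bidisc whose central fiber has a Hopf surface as an irreducible component. This surface contains a non-compactifiable characteristic leaf of a discriminantal hypersurface, and the conclusion of Theorem 1.3 fails for it.

(2) For all $n>d\ge2$ there is a Lagrangian fibration of dimension $2n$ with a critical subvariety of codimension $d$, over each point of which there are characteristic leaves whose closures are compact varieties not of class $\mathcal C$.}

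\medskip
The earlier results known to us all assume some form of K\"ahlerness. In codimension one, Matsushita [Ma] and Kim [Ki] classify singular fibers of projective fibrations. Under the class $\mathcal C$ hypothesis, Hwang and Oguiso [HO2] study the multiplicities and exclude the type $D_\infty$ left open in [HO1]. In higher codimension, the loci $\Delta_d$ are studied for algebraic integrable systems by Migliorini and Shende [MS], and the bound on their codimension corresponds to Ng\^o's $\delta$-regularity. For K\"ahler $M$, de Cataldo, Kim and Schnell [CKS] construct a meromorphic group acting on every fiber. They prove that the cohomology of the fiber is free over that of the maximal compact torus quotient of this group. Case (b) of Theorem 1.3 is a geometric companion of their theorem. For projective $f$, the existence of such a bundle structure is closely related to the Nishi--Matsumura theorem on actions of algebraic groups.

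We do not classify the fibers $\Sigma_0$ for $d\ge2$. We also do not know whether, in case (b), it suffices to assume that $F_b$ is of class $\mathcal C$.

\medskip
We start from the $1$-forms of [HO1, Proposition 2.3], whose kernel is the characteristic foliation. The problem is to show that their periods are discrete. In [HO1] this comes from Hodge theory and twisted vector fields. We prove instead that a multiple of any loop in the smooth locus of any reduced fiber is homologous to an orbit of a circle action on a whole neighborhood of that fiber (Proposition 3.1). Evaluating this circle action at a point where $df$ has smallest rank forces the periods into a lattice. The circle action comes from an action integral. This device goes back to Mineur and Arnold, and torus actions near singular fibers of real integrable systems were studied by Zung [Zu].

\medskip
Section 2 constructs the $1$-forms in cases (a) and (b). Section 3 studies their periods and proves Theorem 1.3 and the first assertion of Theorem 1.2. Section 4 proves Theorem 1.4, specializes to $d=1$, and ends with the examples.

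\section{Characteristic foliation of a vertical subvariety}

Let $f:M\to B$ be a Lagrangian fibration. For a local holomorphic $1$-form $\xi$ on $B$, define the vector field $v_\xi$ by $\omega(v_\xi,\cdot)=f^*\xi$. These fields commute, are annihilated by $df$, and are complete by properness. They integrate to a holomorphic fiberwise action
$$T^*B\times_BM\longrightarrow M,\qquad(\xi,x)\mapsto\xi\cdot x$$
(see [HO1, Section 2] or [CKS, Section 2]; no K\"ahler form is involved).

Fix $b\in B$ and write $F=F_b$. The group $T_b^*B$ preserves each component $X$ of $F$, and its action lifts to the normalization $\nu:\hat X\to X$. The stabilizer ${\rm Stab}(x)$ of $x\in F$ is a closed subgroup with identity component $({\rm Im}\,df_x)^\perp$. Let
$$K_b=\{\xi\in T_b^*B\ ;\ \xi\cdot x=x\mbox{ for all }x\in F_b\}.$$
For $\lambda\in K_b$ we call $s\mapsto(s\lambda)\cdot x$, $0\le s\le1$, an {\it orbit loop} of $\lambda$. If $t\notin\Delta_1$, then $F_t$ is a single orbit, $K_t$ is a lattice, and orbit loops identify $K_t$ with $H_1(F_t,\Z)$.

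\medskip
Let $V$ be a finite-dimensional complex vector space. A $V$-valued {\it closed $1$-form} $\varphi$ on $F$ is given by continuous $V$-valued functions on the members of an open covering of $F$, which are holomorphic on $F_{\rm reg}$ and whose differences are locally constant. These {\it local primitives} are taken up to constants, and they become holomorphic on the normalization. We can integrate $\varphi$ along continuous paths, and obtain a period homomorphism $H_1(F,\Z)\to V$.

Let $r(\xi,x)$ be the integral of $\varphi$ along $s\mapsto(s\xi)\cdot x$, $0\le s\le1$. This function is holomorphic on each $T_b^*B\times\hat X$. Since $\hat X$ is compact and $F$ is connected, it does not depend on $x$. It is then additive in $\xi$, so we get a complex linear map
$$r:T_b^*B\longrightarrow V,\qquad r(\xi)=\varphi(v_\xi)\ \mbox{ on }F_{\rm reg}.$$
By its definition,
\begin{equation}
({\rm Im}\,df_x)^\perp\subset\ker r\quad\mbox{for all }x\in F.
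\end{equation}
We say that $\varphi$ is {\it adapted} if $r$ is surjective and $\dim V=n-\delta(b)$. In that case (1) is an equality at every point where $df$ has corank $\delta(b)$.

The aim of this section is to construct an adapted form in cases (a) and (b). Auxiliary manifolds are allowed to have several components of different dimensions.

\medskip
{\bf Lemma 2.1} {\it Let $\rho:R\to F$ and $(p_1,p_2):R'\to R\times_FR$ be surjective holomorphic maps from compact complex manifolds. Let $\beta$ be a closed holomorphic $V$-valued $1$-form on $R$ with $p_1^*\beta=p_2^*\beta$. Then there is a closed $1$-form on $F$ whose local primitives pull back to primitives of $\beta$.}

\medskip
{\it Proof}. For $y\in R$ let $h_y$ be the germ of the primitive of $\beta$ vanishing at $y$. Suppose $\rho(y)=\rho(y')$. The function $h_y\circ p_1-h_{y'}\circ p_2$ is locally constant and vanishes on the fiber of $R'$ over $(y,y')$. Since $R'\to R\times_FR$ is proper and surjective, we get
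\begin{equation}
h_y(u)=h_{y'}(u')\quad\mbox{for all }(u,u')\in R\times_FR\mbox{ near }(y,y').
\end{equation}
Taking $u'=y'=y$ shows that $h_y$ vanishes near $y$ on the fiber of $\rho$ through $y$.

Fix $x\in F$. Cover $\rho^{-1}(x)$ by finitely many open sets $O_j'\Subset O_j$ such that $\beta$ has a primitive $h_j$ on $O_j$ vanishing on $O_j\cap\rho^{-1}(x)$. By (2) and compactness, $h_j(u)=h_k(u')$ whenever $u\in O_j'$ and $u'\in O_k'$ have the same image and this image is close enough to $x$. So the $h_j$ descend to one function $h$ near $x$.

Since $\rho$ is a topological quotient map, $h$ is continuous, and two such functions differ by a locally constant function. The map $\rho$ has local holomorphic sections outside a nowhere dense analytic subset of $F$. Hence $h$ is holomorphic on $F_{\rm reg}$ by Riemann's extension theorem. $\Box$

\medskip
The next proposition extends the construction of [HO1, Proposition 2.3] to any codimension and glues it across the components of the fiber.

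\medskip
{\bf Proposition 2.2} {\it Let $Z\subset B$ be an irreducible subvariety of codimension $d$. Then $Y=f^{-1}(Z)_{\rm red}$ is coisotropic of codimension $d$, and its characteristic leaves lie in fibers of $f$. There is a dense Zariski open subset $Z^\circ\subset Z_{\rm reg}$ such that for $b\in Z^\circ$ the following hold.

(i) ${\rm Im}\,df_x\supset T_bZ$ for all $x\in F_b$.

(ii) For each component $X$ of $F_b$, the set $X^\circ=X\cap Y_{\rm reg}$ is non-empty, invariant under $T_b^*B$, and contained in the smooth locus of $F_b$.

(iii) $F_b$ carries a $T_b^*Z$-valued closed $1$-form $\varphi$ for which $r:T_b^*B\to T_b^*Z$ is the restriction map. On each $X^\circ$, the kernel of $\varphi$ is the characteristic foliation.}

\medskip
{\it Proof}. An equidimensional map of manifolds is flat, so $Y$ has pure codimension $d$. Take a resolution $\rho:R\to Y$ which is an isomorphism over $Y_{\rm reg}$, and a resolution $R'$ of $(R\times_YR)_{\rm red}$. Both are proper over $Z$. Let $Z^\circ$ be the set of $b\in Z_{\rm reg}$ such that
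\begin{itemize}
\item $R\to Z$ and $R'\to Z$ are submersive at all points over $b$, and
\item $\rho^{-1}({\rm Sing}\,Y)$ meets the fiber $R_b$ in dimension less than $n$.
\end{itemize}
By the theorems of Sard and Remmert, $Z\setminus Z^\circ$ is analytic and nowhere dense.

Lifting $x$ to $R$ gives (i). The set $\rho^{-1}(Y_{\rm reg})$ is dense in the $n$-dimensional manifold $R_b$. So $F_b\cap Y_{\rm reg}$ is a manifold which is dense in $F_b$. The flows of the $v_\xi$ preserve $Y$, hence $Y_{\rm reg}$. This gives (ii).

At $x\in X^\circ$ the space $T_xY$ contains the Lagrangian subspace $T_xF_b$. So the $\omega$-orthogonal of $T_xY$ lies in $T_xF_b\subset T_xY\cap\ker df_x$. Such points $x$ are dense in $Y_{\rm reg}$, and the first assertion follows by continuity.

The form $\rho^*\omega$ vanishes on the fibers of $R$ over $Z^\circ$, since it does so on dense open subsets of them. Take coordinates $z_1,\dots,z_{n-d}$ on $Z$ at $b$ and complete them to local coordinates $(z,y)$ on $R$. Then
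$$\rho^*\omega=\sum_i\beta_i\wedge dz_i+\sum_{i<j}c_{ij}\,dz_i\wedge dz_j,$$
where the $\beta_i$ are combinations of the $dy_k$. The equation $d\omega=0$ implies that each $\beta_i|_{R_b}$ is closed. These forms are the components of the globally defined $T_b^*Z$-valued form $\beta$ on $R_b$ given by
$$\langle\beta(w),u\rangle=\rho^*\omega(w,\tilde u),$$
where $u\in T_bZ$ and $\tilde u$ is any lift of $u$ to $R$.

The vector $u$ can also be lifted to $R'$, and $\rho p_1=\rho p_2$. Hence $p_1^*\beta=p_2^*\beta$ on $R'_b$, and $\beta$ descends by Lemma 2.1 to a closed $1$-form $\varphi$ on $F_b$. On $X^\circ$ we have $\langle\varphi(v_\xi),u\rangle=\langle\xi,u\rangle$. Also $\varphi(w)=0$ exactly when $\omega(w,T_xY)=0$. This proves (iii). $\Box$

\medskip
By (i), $\delta(b)\le{\rm codim}\,Z$ on $Z^\circ$. This shows that $\Delta_d$ has codimension at least $d$. If $Z$ is critical, then $\delta(b)={\rm codim}\,Z$ on $Z^\circ$, so the form in (iii) is adapted. This deals with case (a).

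\medskip
{\bf Proposition 2.3} {\it If $F=F_b$ has a K\"ahler neighborhood in $M$, then it carries an adapted form.}

\medskip
{\it Proof}. Let $\kappa$ be a K\"ahler form near $F$. Let $W\subset F$ be a non-empty invariant irreducible subvariety of the smallest possible dimension $w$. It is smooth, because the components of its singular locus are invariant. Let $R$ be the disjoint union of $W$ and a resolution of $F$ which is projective over $F$. Let $R'$ be a resolution of $(R\times_FR)_{\rm red}$ by a projective morphism. Both $R$ and $R'$ are compact K\"ahler manifolds.

For $\xi\in T_b^*B$, extended to a holomorphic $1$-form near $b$, the contraction $i_{v_\xi}\kappa$ is a $\bar\partial$-closed $(0,1)$-form near $F$. Its pull-back to $R$ equals $\overline{\beta_\xi}+\bar\partial u_\xi$ for a unique holomorphic $1$-form $\beta_\xi$, which is closed. The same uniqueness on $R'$ gives $p_1^*\beta_\xi=p_2^*\beta_\xi$. So $\beta_\xi$ descends to a $\C$-valued closed $1$-form on $F$. Let $r_\xi:T_b^*B\to\C$ be its linear map, which depends conjugate linearly on $\xi$.

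Put $\mathfrak a=\{\xi\ ;\ v_\xi|_W=0\}$. We claim that $r_\xi(\xi)\ne0$ for $\xi\notin\mathfrak a$. In this case $w>0$. Contract the identity $\beta_\xi\wedge\kappa^w=0$ on $W$ with $v_\xi$ and integrate. By Stokes' theorem,
$$r_\xi(\xi)\int_W\kappa^w=w\int_W\beta_\xi\wedge\overline{\beta_\xi}\wedge\kappa^{w-1}.$$
If $r_\xi(\xi)=0$, then $\beta_\xi|_W=0$, so $i_{v_\xi}\kappa$ is $\bar\partial$-exact on $W$. A holomorphic vector field on a compact K\"ahler manifold has a zero if its contraction with the K\"ahler form is $\bar\partial$-exact [LS, Theorem 1]. The zero set of $v_\xi$ in $W$ is invariant, so it is all of $W$ by minimality. This contradiction proves the claim.

Let $\xi_1,\dots,\xi_e$ be a basis of a complement of $\mathfrak a$ and put $\varphi=(\beta_{\xi_1},\dots,\beta_{\xi_e})$. By (1) and the claim, $r:T_b^*B\to\C^e$ has kernel $\mathfrak a$, so it is surjective. We have $\dim\mathfrak a\ge\delta(b)$ by (1). We have $\dim\mathfrak a\le\delta(b)$ because $\mathfrak a$ fixes the points of $W$. Thus $\varphi$ is adapted. $\Box$

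\section{Characteristic foliation of a discriminantal subvariety}

We use the continuity of fiber integrals ([St], [Kg, Section 3.3]) in the following form. For a continuous $2n$-form $\eta$ on the preimage of an open subset of $B$, the function $t\mapsto\int_{[f^{-1}(t)]}\eta$ is continuous. Here $[f^{-1}(t)]$ is the fiber regarded as a cycle, with each component counted with its multiplicity.

The following proposition is the main step of the paper. It holds for every fiber of every Lagrangian fibration.

\medskip
{\bf Proposition 3.1} {\it Let $X$ be a component of $F=F_b$ of multiplicity $m$, and let $\gamma$ be a loop in $X_0=X\cap F_{\rm reg}$. Then there is $\lambda\in K_b$ whose orbit loops are homologous to $m\gamma$ in $H_1(F,\R)$.}

\medskip
{\it Proof}. We first spread the Poincar\'e dual of $\gamma$ over a neighborhood of $F$. There is a closed real $(2n-1)$-form $c_0$ on $X_0$ with compact support and integral class, such that
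$$\int_{X_0}\beta\wedge c_0=\int_\gamma\beta$$
for all closed smooth $1$-forms $\beta$. Choose a compact set $C\subset X_0$ containing the support of $c_0$, so large that the class of $c_0$ in $H^{2n-1}(X_0,X_0\setminus C;\R)$ is integral.

Let $p:O\to X_0$ be a smooth tubular neighborhood in $M$ with $O\cap F=X_0$. Let $Q\subset O$ be a compact neighborhood of $C$ in $M$. The compact set $p^{-1}(C)\cap\partial Q$ does not meet $F$. Hence it does not meet $U=f^{-1}(B_0)$ for a small ball $B_0$ around $b$. The set $C'=p^{-1}(C)\cap Q\cap U$ is then closed in $U$ and contained in the interior of $Q$.

Define $c$ to be $p^*c_0$ on $U\cap{\rm int}\,Q$ and zero on $U\setminus C'$. This is a closed smooth form on $U$, and its cohomology class is integral by excision. Its restriction to $F$ is $c_0$, extended by zero.

Next we construct an action function. The neighborhood $O$ deformation retracts onto $X_0$, where $\omega$ vanishes. So $\omega|_O=d\theta$ for a smooth complex $1$-form $\theta$. The form $\theta\wedge c$ is smooth on $U$, and
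$$a(t)=\int_{[f^{-1}(t)]}\theta\wedge c$$
is a continuous function on $B_0$.

Let $t\in B_0\setminus\Delta_1$. The class of $c|_{F_t}$ is integral. So there is $\lambda_t\in K_t$, with orbit loop $\gamma_t$, such that $\int_{F_t}\beta\wedge c=\int_{\gamma_t}\beta$ for all closed $1$-forms $\beta$ on $F_t$. Let $u$ be a tangent vector at $t$ and let $\tilde u$ be a smooth lift along $F_t$. The restriction of $i_{\tilde u}\omega$ to $F_t$ takes the constant value $-\langle\xi,u\rangle$ on $v_\xi$. It is therefore translation invariant and closed. Since $\omega|_{F_t}=0$, differentiating under the integral gives
$$da_t(u)=\int_{F_t}i_{\tilde u}(\omega\wedge c)=\int_{F_t}(i_{\tilde u}\omega)\wedge c=-\langle\lambda_t,u\rangle.$$
This is complex linear in $u$. Thus $a$ is holomorphic on $B_0\setminus\Delta_1$. Being continuous, it is holomorphic on $B_0$.

Consequently $t\mapsto\lambda_t$ extends to the holomorphic $1$-form $-da$ on $B_0$. The identity $\lambda_{f(x)}\cdot x=x$ holds on a dense subset of $U$, hence on all of $U$. So $\lambda:=\lambda_b$ lies in $K_b$. The orbit loops $s\mapsto(s\lambda_{f(x)})\cdot x$ form a continuous family over the connected space $U$, so they are all homologous in $U$.

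Finally, every class in $H^1(F,\R)$ is represented by a closed $1$-form $\beta$ on $U$, after shrinking $B_0$. Its period on an orbit loop of $\lambda$ equals $\int_{\gamma_t}\beta=\int_{F_t}\beta\wedge c$ for all $t\in B_0\setminus\Delta_1$. As $t\to b$, this tends to $m\int_{X_0}\beta\wedge c_0=m\int_\gamma\beta$. $\Box$

\medskip
For a $V$-valued closed $1$-form $\varphi$ on $F$, let $\Pi_X\subset V$ be its group of periods on $\hat X$. Since $\hat X$ is normal, the fundamental group of any non-empty Zariski open subset surjects onto $\pi_1(\hat X)$. So $\Pi_X$ can be computed on any such subset.

\medskip
{\bf Proposition 3.2} {\it For every component $X$ of multiplicity $m$,
$$m\Pi_X\subset r(K_b)\subset\Pi_X.$$
In particular the groups $\Pi_X$ are commensurable with each other. If $\varphi$ is adapted, they are discrete.}

\medskip
{\it Proof}. An orbit loop of $\lambda\in K_b$ has period $r(\lambda)$. So the first inclusion follows from Proposition 3.1. The second follows by taking orbit loops through a point of $X_0$.

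If $\varphi$ is adapted, choose $x\in F$ where $df$ has corank $\delta(b)$. The closed subgroup ${\rm Stab}(x)$ has identity component $\ker r$, so $r({\rm Stab}(x))$ is discrete in $V$. It contains $r(K_b)$, hence $m\Pi_X$. $\Box$

\medskip
If $r=0$, then all $\Pi_X$ vanish, so $\varphi$ has a global holomorphic primitive on each $\hat X$ and must be zero. Hence an adapted form is unique up to an isomorphism of $V$.

\medskip
{\bf Proposition 3.3} {\it Suppose that $r$ is surjective and $\Pi_X$ is discrete. Then $\Pi_X$ is a lattice, and integration of $\varphi$ defines a fiber bundle
$$\alpha:\hat X\cong(V\times L)/\Pi_X\longrightarrow V/\Pi_X$$
whose fiber $L$ is irreducible, normal and compact. If $\varphi$ is adapted, the orbits of smallest dimension in $F$ are tori isogenous to $V/\Pi_X$.}

\medskip
{\it Proof}. Using a linear section of $r$, regard $V$ as a subspace of $T_b^*B$. The holomorphic map $\alpha:\hat X\to V/\Pi_X$ satisfies $\alpha(\xi\cdot y)=\alpha(y)+\xi$ for $\xi\in V$. It is therefore surjective, and $V/\Pi_X$ is compact.

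Put $L=\alpha^{-1}(0)_{\rm red}$. The covering
$$\{(\xi,y)\in V\times\hat X\ ;\ \alpha(y)=\xi\bmod\Pi_X\}\longrightarrow\hat X$$
is a normal complex space. It is connected because $\pi_1(\hat X)\to\Pi_X$ is onto. The map $(\xi,y)\mapsto(\xi,(-\xi)\cdot y)$ identifies it with $V\times L$. So $L$ is normal and connected, and $\hat X$ has the stated form.

If $\varphi$ is adapted, an orbit of smallest dimension is $V/r({\rm Stab}(x))$, where $df_x$ has corank $\delta(b)$. The group $r({\rm Stab}(x))$ is discrete and contains the lattice $m\Pi_X$. This gives the last assertion. $\Box$

\medskip
We can now answer Question 1.1 over the general points of an arbitrary $Z$.

\medskip
{\bf Proposition 3.4} {\it Let $Z\subset B$ be an irreducible subvariety of codimension $d$ and let $b\in Z^\circ$. The following are equivalent.

(i) Some characteristic leaf of $f^{-1}(Z)_{\rm red}$ over $b$ is compactifiable.

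(ii) All characteristic leaves over $b$ are compactifiable.

(iii) The image of $K_b$ in $T_b^*Z$ is discrete.

\noindent They hold if $Z$ is critical. When they hold, the closures of the leaves are the images of the fibers of the maps $\alpha$.}

\medskip
{\it Proof}. Use the form $\varphi$ of Proposition 2.2, and regard $V=T_b^*Z$ as a subspace of $T_b^*B$ by a section of $r$.

Assume (iii). Then each $\Pi_X$ is discrete by Proposition 3.2, and Proposition 3.3 applies. The invariant set $X^\circ$ meets every fiber of $\alpha$ in a non-empty Zariski open subset. This subset is connected and dense in the fiber, since the fiber is irreducible. By Proposition 2.2 (iii), these subsets are exactly the leaves in $X^\circ$. This proves (ii) and the last assertion. Clearly (ii) implies (i).

Assume (i), and let ${\cal L}\subset X^\circ$ be a leaf whose closure $C$ is analytic of dimension $d$. Let $\gamma$ be a smooth loop in $X^\circ$ based at $x\in{\cal L}$, and let $\pi(s)$ be the integral of $\varphi$ over $\gamma|_{[0,s]}$. The path $s\mapsto(-\pi(s))\cdot\gamma(s)$ is annihilated by $\varphi$, so it stays in ${\cal L}$. Therefore $\Pi_X$ preserves ${\cal L}$. It is thus contained in the closed complex Lie subgroup $\{\xi\in V\ ;\ \xi\cdot C=C\}$.

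If $\xi$ is in the Lie algebra of this subgroup, then $v_\xi$ is tangent to $C$. At a point of ${\cal L}\cap C_{\rm reg}$ this gives $\xi=\varphi(v_\xi)=0$. So $\Pi_X$ is discrete, and (iii) follows from Proposition 3.2.

If $Z$ is critical, then $\varphi$ is adapted, and (iii) holds by Proposition 3.2. $\Box$

\medskip
Theorem 1.3 follows from Propositions 2.2, 2.3 and 3.2--3.4. The first assertion of Theorem 1.2 is contained in Proposition 3.4.

\section{Structure of singular fibers}

Fix an adapted form $\varphi$ on $F=F_b$ and put $d=\delta(b)$. As before, regard $V$ as a complement of $\ker r$ in $T_b^*B$.

Let $\Pi\subset V$ be the group of all periods of $\varphi$ on $F$. It is finitely generated, but it need not be discrete. Let $q:\tilde F\to F$ be the corresponding connected covering, with deck transformations $\tau_\pi$ for $\pi\in\Pi$. The action of $V$ lifts to $\tilde F$. The form $\varphi$ has a global primitive $h:\tilde F\to V$, and
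$$h(\tau_\pi y)=h(y)+\pi,\qquad h(\xi\cdot y)=h(y)+\xi.$$
Put $\Theta=h^{-1}(0)$.

\medskip
{\bf Proposition 4.1} {\it The set $\Theta$ is a connected closed analytic subset of $\tilde F$ with compact irreducible components of dimension $d$. The map $q$ is injective on each $\xi\cdot\Theta$, $\xi\in V$, and the sets $q(\xi\cdot\Theta)$ are exactly the characteristic cycles.}

\medskip
{\it Proof}. The normalization of $\tilde F$ is a disjoint union of copies of the coverings $V\times L\to\hat X$. On each copy, $h$ is the first projection up to a constant. So $\Theta$ is the image, under the finite normalization map, of one slice $\{{\rm pt}\}\times L$ from each copy. It is therefore analytic, and its components are compact and map onto characteristic subvarieties.

The action map $V\times\Theta\to\tilde F$ is a homeomorphism, with inverse $y\mapsto(h(y),(-h(y))\cdot y)$. Hence $\Theta$ is connected, and any two of its points are joined by a finite chain of components.

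Conversely, a characteristic subvariety through $q(y)$ is the image of a slice whose image in $\tilde F$ passes through $y$. The function $h$ is constant on that slice. So $q(\Theta)$ is a full equivalence class. The same applies to each $\xi\cdot\Theta=h^{-1}(\xi)$, and these sets cover $\tilde F$. The injectivity of $q$ on them follows from $h\circ\tau_\pi=h+\pi$. $\Box$

\medskip
Choose coordinates $(z_1,\dots,z_{n-d},g_1,\dots,g_d)$ on a small polydisc centered at $b$, such that the $dz_i$ span $V$ and the $dg_j$ span $\ker r$ at $b$. By (1), the map $z\circ f$ is a submersion along $F$. After shrinking,
$$N=\{z\circ f=0\}$$
is a manifold of dimension $n+d$. The group $V$ acts on $N$ locally freely through the fields $v_{dz_i}$, and its orbits are the leaves of the kernel of $\omega|_N$. The functions $g_j\circ f$ define a proper $V$-invariant map $g:N\to D$ to a $d$-dimensional polydisc, with $g^{-1}(0)=f^{-1}(b)$ as complex spaces.

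The symplectic quotient $N/V$ is in general not Hausdorff. We replace it by a closed $C^\infty$ transversal to the orbits.

Let $\Pi_0$ be the intersection of $\Pi$ with the rational span of $\Pi_X$. By Propositions 3.2 and 3.3, it is a lattice which does not depend on $X$. As $\Pi/\Pi_0$ is torsion free, we can write
$$\Pi=\Pi_0\oplus\Gamma,\qquad\Gamma\cong\Z^k.$$
Let $\chi:\Pi\to\Pi_0$ be the projection.

\medskip
{\bf Proposition 4.2} {\it After shrinking $D$, there is a $C^\infty$ map $\psi:N\to V/\Pi_0$ with the following properties.

(i) The map $\psi|_F$ induces the composite $\pi_1(F)\to\Pi\stackrel{\chi}{\to}\Pi_0$.

(ii) For $y\in N$, the map $\xi\mapsto\psi(\xi\cdot y)$ is a local diffeomorphism. For $y\in F$, it lifts to a diffeomorphism $V\to V$.}

\medskip
{\it Proof}. Since $F$ is a compact polyhedron and a torus is aspherical, some continuous map $F\to V/\Pi_0$ satisfies (i). Extend it to a neighborhood, smooth it, and shrink $D$. This gives a smooth map $\psi_0:N\to V/\Pi_0$ satisfying (i). Define a smooth map $u:V\times N\to V$ by
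$$\psi_0(\xi\cdot y)=\psi_0(y)+\xi+u(\xi,y),\qquad u(0,y)=0.$$
Then $u(\xi+\eta,y)=u(\eta,y)+u(\xi,\eta\cdot y)$.

We claim that $u$ is bounded on $V\times F$. Since $\chi$ is the identity on $\Pi_X$, the maps $\psi_0\circ\nu$ and $\alpha\bmod\Pi_0$ induce the same homomorphism on $\pi_1(\hat X)$. Their difference lifts to a continuous function $\ell:\hat X\to V$, which is bounded by compactness. The claim follows from $u(\xi,\nu(y))=\ell(\xi\cdot y)-\ell(y)$.

Let $\mu$ be a smooth probability density on $V$ with compact support, and set
$$\psi(y)=\psi_0(y)+\int_V\mu(\xi)\,u(\xi,y)\,d\xi.$$
This map is homotopic to $\psi_0$, so it satisfies (i). The identity for $u$ gives
$$\psi(\eta\cdot y)=\psi_0(y)+\eta+\int_V\mu(\xi-\eta)\,u(\xi,y)\,d\xi.$$
For $y\in F$, the derivative of the last term with respect to $\eta$ has norm at most $\|d\mu\|_{L^1}\sup_{V\times F}|u|$. Dilating $\mu$, we make this less than $1/2$. The lift of $\eta\mapsto\psi(\eta\cdot y)$ is then the identity plus a contraction, hence a diffeomorphism.

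Invertibility of the derivative at $\eta=0$ is an open condition on $y$. Since $g$ is proper, it holds on all of $N$ after shrinking $D$. $\Box$

\medskip
{\it Proof of Theorem 1.4}. Transitivity follows from Proposition 4.1.

Put $\Sigma=\psi^{-1}(0)$. This is a closed real submanifold of $N$, transversal to the orbits and of complementary dimension. Locally, $N$ is biholomorphic to a product $S\times V'$, where $V'\subset V$ is open and $V$ acts by translations. In such a chart, $g$ is pulled back from $S$, and $\omega|_N$ is the pull-back of a holomorphic symplectic form on $S$.

The projections $\Sigma\to S$ are local diffeomorphisms. Their transition maps are those between local leaf spaces of the orbit foliation, so they are holomorphic and symplectic. They make $\Sigma$ a holomorphic symplectic manifold of dimension $2d$, although it need not be a complex submanifold of $N$.

The map $g|_\Sigma$ is holomorphic, and it is proper because $\Sigma$ is closed in $N$. Locally, a fiber of $g$ in $N$ is the product of a fiber of $g|_\Sigma$ with $V'$, as a complex space. Hence the fibers of $g|_\Sigma$ are Lagrangian of pure dimension $d$, and have the same multiplicities as the fibers of $f$. The reduced central fiber is $\Sigma_0=\Sigma\cap F$.

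By Proposition 4.2 (i), $\psi|_F$ lifts to a map $\tilde\psi:\tilde F\to V$ with $\tilde\psi\circ\tau_\pi=\tilde\psi+\chi(\pi)$. Thus $\tilde\Sigma_0=\tilde\psi^{-1}(0)$ is an unramified Galois covering of $\Sigma_0$ with group $\ker\chi=\Gamma$.

By Proposition 4.2 (ii), each $V$-orbit in $\tilde F$ meets $\tilde\Sigma_0$ exactly once. It also meets $\Theta$ exactly once. The resulting bijection $\Theta\to\tilde\Sigma_0$ is locally the action of a fixed element of $V$, followed by a projection $S\times V'\to S$. It is therefore holomorphic and respects multiplicities. Its inverse $y\mapsto(-h(y))\cdot y$ is continuous. This proves (2), and shows that $\tilde\Sigma_0$ and $\Sigma_0$ are non-empty and connected.

Replace $\Sigma$ by its connected component containing $\Sigma_0$. The map $g|_\Sigma$ is open and proper, hence surjective. Finally, let $x\in F$ be a point where $df$ has corank $d$. Then $({\rm Im}\,df_x)^\perp=\ker r$, so $dg_x=0$. The same holds along the orbit of $x$, which meets $\Sigma_0$. This proves (1). $\Box$

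\medskip
{\it Proof of Corollary 1.5 and of the second assertion of Theorem 1.2}. Let $Z$ be a critical hypersurface and let $b\in Z^\circ$. Then $\Sigma$ is a surface with trivial canonical bundle. By adjunction, the Stein factorization of $g|_\Sigma$ is a relatively minimal elliptic fibration. Being connected, $\Sigma_0$ is the support of one of its fibers. By Kodaira's classification [Kd, Theorem 6.2], either $\Sigma_0$ is a smooth elliptic curve or all its components are rational.

Each $L$ is the normalization of a compact component of $\tilde\Sigma_0$. So it is an elliptic curve in the first case and $\PP_1$ in the second. In the first case $F$ is smooth, being locally a product $\Sigma_0\times V'$, and $L$ embeds in $F$. This completes the proof of Theorem 1.2.

In both cases $\hat X=(V\times L)/\Pi_X$ is a manifold. If $L$ is elliptic, every automorphism of $L$ preserves a flat metric, so a flat product metric descends to $\hat X$. If $L=\PP_1$, the anticanonical bundle is $\alpha$-ample, so $\hat X$ is projective over a torus. Thus $\hat X$ is K\"ahler.

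Now remove from $B$ the components of $\Delta_1$ of codimension at least $2$, and the sets $Z\setminus Z^\circ$ for all critical hypersurfaces $Z$. Their union is closed analytic of codimension at least $2$. Over the complement, every fiber has a K\"ahler manifold as its normalization. So [HO1] and [HO2] apply to the restriction of $f$ to this open set. $\Box$

\medskip
We turn to examples. The first uses the twist by non-torsion translations from Matsushita's example in [HO1, Proposition 4.13].

\medskip
{\bf Proposition 4.3} {\it Let $g:\Sigma\to D$ be a Lagrangian fibration of dimension $2d$ with $\delta(0)=d$. Let $\tilde\Sigma_0$ be a connected unramified Galois covering of its central fiber with group $\Z^k$. For each $n>d$, the space $\tilde\Sigma_0$ occurs as the characteristic cycle over a critical subvariety of a Lagrangian fibration of dimension $2n$.}

\medskip
{\it Proof}. After shrinking $D$, the covering extends to a covering $\tilde\Sigma\to\Sigma$. Embed $\Z^k$ as a subgroup of a complex torus $A$ of dimension $n-d$. It acts by translations on $T^*A=A\times\C^{n-d}$. Then
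$$(\tilde\Sigma\times T^*A)/\Z^k\longrightarrow D\times\C^{n-d}$$
is a Lagrangian fibration, whose fibers are $A$-bundles over those of $g$. The subvariety $\{0\}\times\C^{n-d}$ is critical. Over it, $\varphi$ is induced by the invariant $1$-forms of $A$. Since $\Z^k\to A$ is injective, $\tilde F$ is the product of $\tilde\Sigma_0$ and the universal covering of $A$, and $h$ is the second projection. Hence $\Theta=\tilde\Sigma_0$. $\Box$

\medskip
For Theorem 1.6 we use the toric surface which also underlies [HO1, Proposition 4.13]. Glue charts $T_i$, $i\in\Z$, with coordinates $(xt^{-i},\,x^{-1}t^{i+1})\in\C^2$, keeping only the part where $|t|<1$. The resulting surface $T$ has the symplectic form $dt\wedge dx/x$. The curve $t=0$ is a chain of rational curves $C_i$, where $C_i$ has affine coordinate $xt^{-i}$. Put
$$T_i^\circ=T_{i-1}\cap T_i=\{xt^{-i}\in\C^*\}.$$
The symplectic automorphisms $s(t,x)=(t,t^2x)$ and $\iota(t,x)=(-t,x^{-1})$ satisfy
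$$s(T_i)=T_{i+2},\qquad\iota(T_i)=T_{-1-i},\qquad\iota^2=1,\qquad\iota s\iota=s^{-1}.$$

Define a staircase $(i_k,j_k)$, $k\in\Z$, by taking $(0,0),(1,0),(2,0),(2,1)$ for $k=0,1,2,3$ and requiring $(i_{k+4},j_{k+4})=(i_k+2,j_k+2)$. Use coordinates $(t_1,x_1;t_2,x_2)$ on $T\times T$, and set
$$
\begin{array}{lll}
P_k=T_{i_k}\times T_{j_k}^\circ,&\epsilon_k=t_1&\mbox{if }i_{k+1}=i_k+1,\\[2pt]
P_k=T_{i_k}^\circ\times T_{j_k},&\epsilon_k=t_2&\mbox{if }j_{k+1}=j_k+1.
\end{array}
$$
Let $P=\bigcup_kP_k$, an open subset of the symplectic manifold $T\times T$. The symplectic automorphisms
$$\sigma(p_1,p_2)=(sp_2,p_1),\qquad\sigma'(p_1,p_2)=(\iota p_2,\iota p_1)$$
send $P_k$ to $P_{k+2}$ and $P_{-1-k}$ respectively. They satisfy $\sigma'^2=1$ and $\sigma'\sigma\sigma'=\sigma^{-1}$. Let $\zeta\in\C^*$ act on $P$ by $(x_1,x_2)\mapsto(\zeta x_1,\zeta^{-1}x_2)$. This symplectic action commutes with $\sigma'$, and conjugation by $\sigma$ inverts it.

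\medskip
{\bf Proposition 4.4} {\it The quotient $M_0$ of $P$ by the group generated by $\sigma^2$ and $2\in\C^*$ is a holomorphic symplectic manifold. The map $f_0=(t_1,t_2)$ is a Lagrangian fibration of $M_0$ over the unit bidisc $D^2$.}

\medskip
{\it Proof}. Consider the $\C^*$-invariant monomials $w_k=x_1x_2t_1^{-i_k}t_2^{-j_k}$. They satisfy $w_k=\epsilon_kw_{k+1}$. If $\epsilon_k=t_1$, then
$$(w_k,\ w_{k+1}^{-1},\ t_2,\ x_2t_2^{-j_k})$$
are coordinates on $P_k$. The last one ranges over $\C^*$, and it is the only one moved by $\C^*$. The case $\epsilon_k=t_2$ is symmetric. So $P$ is a principal $\C^*$-bundle over a threefold ${\cal X}$, which we must check to be Hausdorff.

On $P_k$, the function $w_l$ is holomorphic for $l\le k$, and $w_l^{-1}$ is holomorphic for $l>k$. Hence every $w_l$ is a holomorphic map $P\to\PP_1$. A point of $P_k$ lies in $P_{k-1}$ if $w_k\ne0$, and in $P_{k+1}$ if $w_{k+1}\ne\infty$. By induction,
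$$P_l=\{w_l\ne\infty,\ w_{l+1}\ne0\}.$$
Thus two points at which $t_1$, $t_2$ and all the $w_l$ agree lie in a common $P_l$, and hence in one $\C^*$-orbit. So ${\cal X}$ is Hausdorff.

Since $|t_1|,|t_2|<1$, the sequence $|w_k|$ is non-decreasing. It tends locally uniformly to $0$ as $k\to-\infty$ and to $\infty$ as $k\to\infty$. Therefore the sets
$$Q_k=\{|w_k|\le1\le|w_{k+1}|\}\subset P_k/\C^*$$
form a locally finite covering of ${\cal X}$. The coordinates above show that each $Q_k$ is proper over $D^2$, and $\sigma^2(Q_k)=Q_{k+4}$. It follows that $\langle\sigma^2\rangle\cong\Z$ acts properly discontinuously, hence freely, on ${\cal X}$, and that the quotient is proper over $D^2$.

The fibers of ${\cal X}\to D^2$ are connected. Indeed, each is a union of the connected curves $w_k\cdot w_{k+1}^{-1}=\epsilon_k$, and consecutive ones overlap.

Now $M_0$ is a principal bundle over ${\cal X}/\langle\sigma^2\rangle$ whose group is the elliptic curve $\C^*/2^{\Z}$. So $M_0$ is a manifold, and $f_0$ is proper with connected fibers. The symplectic form descends from $P$. The fibers are locally products of two curves in $T\times T$, so they are Lagrangian. $\Box$

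\medskip
{\it Proof of Theorem 1.6}. (1) For $f_0$ we have $\Delta_1=\{t_1t_2=0\}$. We have $\delta(0)=1$, because $t_1$ or $t_2$ is a coordinate on each $P_k$.

The surface $C_0\times C_0$ meets only the charts $P_0=T_0\times T_0^\circ$ and $P_{-1}=T_0^\circ\times T_{-1}$. The functions $(x_1,x_2^{-1})$ identify $P\cap(C_0\times C_0)$ with $\C^2\setminus\{0\}$, on which $\C^*$ acts by scalars. Its translates under $\langle\sigma^2\rangle$ are pairwise disjoint. So the central fiber of $f_0$ has the Hopf surface
$$H=(\C^2\setminus\{0\})/2^{\Z}$$
as a component. As $b_1(H)=1$, this surface is not of class $\mathcal C$, and it is not a fiber bundle over an elliptic curve.

On the discriminantal hypersurface $t_1=0$, the characteristic foliation is generated by $x_1\partial/\partial x_1$. Hence the image ${\cal L}\subset H$ of $\C^*\times\{1\}$ is a leaf. The points $(2^kc,1)$ and $(c,2^{-k})$ have the same image in $H$. So the closure of ${\cal L}$ contains the elliptic curve $(\C^*\times\{0\})/2^{\Z}$, which is disjoint from ${\cal L}$. If ${\cal L}$ were compactifiable, its closure would be an irreducible curve strictly containing this elliptic curve. This is impossible.

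(2) The automorphisms $\sigma$ and $\sigma'$ induce a symplectic action of $G=(\Z/2)^2$ on $M_0$. On the base they send $(t_1,t_2)$ to $(t_2,t_1)$ and to $(-t_2,-t_1)$. So the functions $(t_1-t_2)^2$ and $(t_1+t_2)^2$ identify $D^2/G$ with an open subset $B_1\subset\C^2$.

Let $G$ act on an elliptic curve $E$ as the group of translations by $2$-torsion points. The diagonal action on $M_0\times T^*E$ is free, and
$$f_1:(M_0\times T^*E)/G\longrightarrow B_1\times\C$$
is a Lagrangian fibration. Each fiber is connected, being the image of the product of $E$ with a fiber of $f_0$.

The differentials of both squares vanish along $f_0^{-1}(0)$. Thus $\{0\}\times\C$ is a critical subvariety of codimension $2$. Its leaves are the images of the connected components of $(f_0^{-1}(0))_{\rm reg}\times\{e\}$ for $e\in T^*E$. Each $M_0\times\{e\}$ embeds in the quotient. So over every point of $\{0\}\times\C$ some leaves have closure isomorphic to $H$. This is the case $(n,d)=(3,2)$.

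In general, take the product of $f_1$ with $d-2$ copies of an elliptic fibration over a disc having a nodal fiber $C$ and trivial canonical bundle, and with $n-d-1$ copies of $T^*E\to\C$. We obtain a critical subvariety of codimension $d$ with leaves whose closures are $H\times C^{d-2}$. Such a variety maps onto $H$, so it is not of class $\mathcal C$. $\Box$

\bigskip
{\bf References}

\medskip
[CKS] de Cataldo, M. A., Kim, Y.-J. and Schnell, C.: Meromorphic group actions and the support theorem for Lagrangian fibrations. Preprint, 2026, arXiv:2607.12312.

[HO1] Hwang, J.-M. and Oguiso, K.: Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration. Amer. J. Math. {\bf 131} (2009) 981--1007, arXiv:0710.2376.

[HO2] Hwang, J.-M. and Oguiso, K.: Multiple fibers of holomorphic Lagrangian fibrations. Commun. Contemp. Math. {\bf 13} (2011) 309--329, arXiv:0907.4869.

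[Kd] Kodaira, K.: On compact analytic surfaces. II. Ann. of Math. {\bf 77} (1963) 563--626.

[Kg] King, J. R.: The currents defined by analytic varieties. Acta Math. {\bf 127} (1971) 185--220.

[Ki] Kim, Y.-J.: Kodaira-type classification of singular fibers of some minimal abelian fibrations. Preprint, 2026, arXiv:2603.02347.

[LS] LeBrun, C. and Simanca, S. R.: Extremal K\"ahler metrics and complex deformation theory. Geom. Funct. Anal. {\bf 4} (1994) 298--336.

[Ma] Matsushita, D.: On singular fibres of Lagrangian fibrations over holomorphic symplectic manifolds. Math. Ann. {\bf 321} (2001) 755--773.

[MS] Migliorini, L. and Shende, V.: Higher discriminants and the topology of algebraic maps. Algebr. Geom. {\bf 5} (2018) 114--130, arXiv:1307.4059.

[St] Stoll, W.: The continuity of the fiber integral. Math. Z. {\bf 95} (1967) 87--138.

[Zu] Zung, N. T.: A note on degenerate corank-one singularities of integrable Hamiltonian systems. Comment. Math. Helv. {\bf 75} (2000) 271--283.

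\end{document}
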